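# Exact Solution of the Complex Spherical Spin Glass: Collinear Freezing in Mean-Field Random Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex spherical spin glass of the narrow-band random laser is solved rigorously, for every pumping rate, every ferromagnetic bias and any finite mixture of nonlinear orders. In the presence of nonlinearity only one quadrature of the field freezes. The other stays paramagnetic, and the magnetization is parallel to the frozen one. The free energy is therefore a maximum over two numbers of the Crisanti–Sommers formula of a real spin glass. For the 2+4 model this proves the replica ansatz of Antenucci, Crisanti and Leuzzi and their static boundaries between incoherent wave, phase locking wave and random laser. It also covers mode-locked phases with arbitrary replica symmetry breaking. Contrary to expectation, higher orders change the phase diagram. A sixth-order interaction makes the phase locking transition first order. An eighth-order interaction can suppress the phase locking wave, so that the incoherent wave jumps directly into the glass.

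---

This paper determines the equilibrium thermodynamics of $N$ complex mode amplitudes with fixed total power and real random couplings of arbitrary even order. The motivation comes from random lasers, where many spatially overlapping modes compete for the gain and their interactions are frustrated.

The first replica analysis of this problem kept only the phases of the modes [1]. Antenucci, Crisanti and Leuzzi included the intensities and a linear coupling, and predicted four optical regimes [2,3]. One of them, the phase locking wave, is anisotropic in the complex plane without being glassy. Their calculation selects saddle points in which one quadrature has no overlap between replicas. It tests local stability for unmagnetized solutions with at most one step of replica symmetry breaking (RSB), and it constructs the mode-locked phase diagram in the replica symmetric approximation. It does not exclude dominant states in which both quadratures freeze. The same ansatz underlies the relation between the Parisi overlap and the measurable overlap of intensity fluctuations [4]. Later work has concentrated on models with frequency matching, largely by simulation [5].

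On the mathematical side, the Crisanti–Sommers formula [6] is a theorem for one real sphere [7] and for several species [8,9]. Ko treated coupled spherical systems [10], and the minimizers of his formula were studied in Ref. [11]. Most recently, Chen obtained a formula for spherical vector spins with a general covariance [12]. It applies to the present disorder at fixed self-overlap, and it expresses the free energy as an optimization over two matrix-valued paths. To our knowledge the optimizer has not been identified for the laser model, and the phase diagram cannot be read off without it.

Here we solve this optimization problem. The main step is an inequality showing that power frozen in the weaker quadrature can always be moved to the stronger one without lowering the logarithm of the partition function. It holds for every order of nonlinearity and every RSB pattern. This also lets us test the expectation, stated in Ref. [3], that further orders would leave the nature of the transitions unchanged. We give two counterexamples.

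Section I defines the model and Section II states the exact solution. Section III derives the phase diagram, and Section IV contains the conclusions. The two theorems are proved in the appendices.

## I. Multimode Laser Model

The amplitudes $a\in\mathbb C^N$ satisfy $\sum_j|a_j|^2=N$. The partition function $Z_N$ is the average of $e^{-\beta\mathcal H}$ over the uniform probability measure on this sphere, with

$$-\beta\mathcal H=H(a)+Nf(|m(a)|),\qquad m(a)=\frac{\sqrt2}{N}\sum_j a_j,\qquad f(m)=\sum_{k=1}^K b_{2k}m^{2k}.\tag{1}$$

The disordered part is

$$H(a)=\sum_{k=1}^K\Big[w_k\tbinom{2k}{k}N^{1-2k}\Big]^{1/2}\sum_{i,j}J_{i_1\dots i_kj_1\dots j_k}\,a_{i_1}\cdots a_{i_k}a^*_{j_1}\cdots a^*_{j_k}.\tag{2}$$

Each tensor $J$ is the average, over permutations of its indices, of an array of independent real standard Gaussians. Different orders are independent. Temperature and pumping are absorbed in $w_k\ge0$ and $b_{2k}\ge0$. The model is called *nonlinear* if $w_k>0$ for some $k\ge2$.

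For two configurations put $Q=N^{-1}\sum_ja_ja_j'^*$ and $R=N^{-1}\sum_ja_ja'_j$. Counting pairings of indices gives $\mathbb E H(a)H(a')=Ng$, where

$$g=\sum_kw_k\sum_{j=0}^k\binom kj^2|Q|^{2k-2j}|R|^{2j}=\sum_kw_k\int_0^{2\pi}\frac{d\theta}{2\pi}\,|Q+e^{i\theta}R|^{2k}.\tag{3}$$

The 2+4 model of Ref. [3] is the case $K=2$, $w_1=\xi_2$, $w_2=\xi_4/2$, with the same $b_2$ and $b_4$. There, couplings with repeated indices are set to zero. Appendix E shows that this does not change the free energy.

## II. The Statistical Mechanics Approach

### A. Order parameters

We study $F_N=N^{-1}\mathbb E\log Z_N$ and write $\langle\cdot\rangle$ for the Gibbs average. The Hamiltonian is invariant under a global phase rotation. We use this to put each configuration on its principal axes:

$$\sqrt2\,a=e^{i\psi}(\sigma+i\tau),\qquad \sigma\cdot\tau=0,\qquad|\sigma|^2=Ns,\qquad|\tau|^2=Nt.\tag{4}$$

Here $\sigma,\tau\in\mathbb R^N$, $s=1+\rho$ and $t=1-\rho$, and $\rho=N^{-1}|\sum_ja_j^2|$ measures phase locking. Throughout, $t$ stands for $2-s$. Under the uniform measure the directions of $\sigma$ and $\tau$ form a uniform orthonormal frame. By the Wishart law, $\rho$ is independent of the frame and has density $(N-1)\rho\,(st)^{(N-3)/2}$.

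We write $H(\sigma,\tau)=H((\sigma+i\tau)/\sqrt2)$, $m_\sigma=N^{-1}\sum_j\sigma_j$ and $m_\tau=N^{-1}\sum_j\tau_j$. The overlap of two configurations is the matrix

$$M=\frac1N\begin{pmatrix}\sigma\cdot\sigma'&\sigma\cdot\tau'\\ \tau\cdot\sigma'&\tau\cdot\tau'\end{pmatrix}.\tag{5}$$

Up to phases, $2Q=M_{11}+M_{22}+i(M_{21}-M_{12})$ and $2R=M_{11}-M_{22}+i(M_{12}+M_{21})$. By (3), $g$ is a convex function of $M$. It is unchanged when a row or a column changes sign.

For $M=\mathrm{diag}(A,B)$ we have $|Q+e^{i\theta}R|^2=A^2\cos^2(\theta/2)+B^2\sin^2(\theta/2)$. Hence

$$g(A,B)=\sum_kw_k\sum_{i+j=k}c_ic_jA^{2i}B^{2j},\qquad c_j=4^{-j}\binom{2j}{j}.\tag{6}$$

We split this into a longitudinal and a transverse part:

$$\xi(A)=g(A,0),\qquad\eta(A,B)=g(A,B)-\xi(A).\tag{7}$$

### B. Free energy and collinear freezing

Let $\mu$ be a probability measure supported in $[0,A_*]$, with $A_*<s$. Define

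$$\varphi_\mu(x)=s-\int\max(A,x)\,d\mu(A),\qquad S_s(\mu)=\int_0^{A_*}\frac{dx}{\varphi_\mu(x)}+\log(s-A_*).\tag{8}$$

The value of $S_s$ does not depend on the choice of $A_*$. Set

$$\mathcal C(s,h)=\min_\mu\Big\{\xi(s)-\int\xi\,d\mu+h^2\varphi_\mu(0)+S_s(\mu)\Big\}.\tag{9}$$

We use the following results of Talagrand [7]. Consider the real model on $|\sigma|^2=Ns$ with covariance $N\xi(\sigma\cdot\sigma'/N)$ and field $h$. Then $2N^{-1}\mathbb E\log Z\to\mathcal C(s,h)-\log s$. The minimizer $\mu$ is unique, and $\mathcal C$ is continuously differentiable in $s$, $h$ and the temperature. At $h=0$, the minimizer is $\delta_0$ if and only if

$$\xi(sq)+q+\log(1-q)\le0\qquad\text{for all }q\in[0,1).\tag{10}$$

In particular, (10) holds when $\xi(s)\le1/2$.

The functional of the complex model is

$$\Phi(s,m)=\mathcal C\big(s,f'(m)\big)+\eta(s,t)+\log t+2f(m)-2mf'(m).\tag{11}$$

Call $s\in[1,2)$ *admissible* if $\eta(s,t)\le1/2$.

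**Theorem 1.** *For all $w_k\ge0$ and $b_{2k}\ge0$,*

$$\lim_{N\to\infty}F_N=F:=\frac12\max\big\{\Phi(s,m):\ s\text{ admissible},\ 0\le m\le\sqrt2\big\}.\tag{12}$$

The maximum is attained because $\Phi\to-\infty$ as $t\to0$. The restriction on $s$ cannot be dropped, since $\eta(1,1)$ grows like $\beta^2$ while $F$ grows like $\beta$. Below, "maximizer" always refers to (12), and $\mu$ is the minimizer of (9) at $h=f'(m)$.

**Theorem 2.** *Let the model be nonlinear.*

*(a) Every maximizer satisfies $t^2\xi'(s)\le s$ and $\eta(s,t)<1/2$.*

*(b) Under the disorder-averaged Gibbs measure, $(s,|m(a)|)$ concentrates on the set of maximizers, and $m_\tau\to0$.*

*(c) For two replicas, $\mathbb E\langle M_{12}^2+M_{21}^2+M_{22}^2\rangle\to0$.*

*(d) If all maximizers have the same $s$ and the same $f'(m)$, then $F$ is differentiable in the strength of the disorder and $\mathbb E\langle\xi(M_{11})\rangle\to\int\xi\,d\mu$.*

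Since $\det M=|Q|^2-|R|^2$, part (c) gives $|Q|-|R|\to0$. This is the gauge-invariant form of the ansatz $R_{ab}=\pm Q_{ab}$ of Ref. [3]. Part (a) gives $t\le\xi'(1)^{-1/2}$, so the power in the weak quadrature vanishes at least linearly with the temperature.

The proof compares two bounds. For the upper bound, we give $\tau$ a trial overlap $B$ and move that much power to $\sigma$. The three inequalities of Appendix A show that the gain in $\sigma$ covers the loss in $\tau$, and that the new value of $s$ is admissible (Appendix B). For the lower bound, we show that at admissible $s$ the integral over $\tau$ reaches its annealed value for all $\sigma$ simultaneously (Appendix C).

## III. Optical Regimes and Phase Diagram

From now on the model is nonlinear. The regimes of Ref. [3] correspond to the following maximizers.

- *Incoherent wave (IW):* $m=0$, $\rho=0$, $\mu=\delta_0$.
- *Phase locking wave (PLW):* $m=0$, $\rho>0$, $\mu=\delta_0$.
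- *Random laser (RL):* $m=0$, $\mu\ne\delta_0$.
- *Standard mode locking (SML):* $m>0$, with arbitrary $\mu$.

The function $\Phi(s,0)$ does not depend on $f$. We therefore begin with $f=0$.

### A. Phase diagram at zero field

Put $u=\rho^2$. The choice $\mu=\delta_0$ in (9) gives

$$\Phi\le\Phi_0(u):=p(u)+\log(1-u),\qquad p(u)=g(s,t)=\sum_kw_k\sum_j\binom kj^2u^j,\tag{13}$$

with equality exactly when (10) holds.

**Lemma 1.** *(i) If some global maximum point of $\Phi_0$ satisfies (10), then the maximizers are exactly the global maximum points of $\Phi_0$ that satisfy (10).*

*(ii) If $u=0$ is a maximizer, then $\mu=\delta_0$, $\Phi=\Phi_0$ near $u=0$, and $p'(0)\le1$.*

*(iii) If $u>0$ is a maximizer and $\mu=\delta_0$, then $\Phi_0'(u)=0$, and $\Phi_0$ takes no larger value immediately to the left of $u$.*

*Proof.* (i) It suffices to show that a maximum point of $\Phi_0$ is admissible. At such a point $st\,p'(u)\le1$. With the polynomial $\kappa$ of Eq. (A5), summed over orders, $p'(u)=\kappa(s,t)\ge\kappa(s,0)=\xi'(s)/s$. Thus $t^2\xi'(s)/s\le t/s\le1$, and (A4) gives $\eta\le1/2$.

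(ii) By Theorem 2(a), $\xi'(1)\le1$, so $\xi(1)<1/2$. Hence (10) holds for $s$ near 1. These values are admissible, again by Theorem 2(a), so $\Phi_0'(0)\le0$.

(iii) The maximizer is interior by Theorem 2(a), so the derivative of $\Phi$ vanishes there. Condition (10) persists when $s$ decreases, so $\Phi=\Phi_0$ to the left. ∎

By (ii), an isotropic glass does not exist at any order of nonlinearity.

For the 2+4 model with $\xi_4>0$, the function $(1-u)p'(u)=(1-u)[\xi_2+\xi_4(2+u)]$ is strictly decreasing. So $\Phi_0$ has a unique maximum point $u_0$. It is zero if $\xi_2+2\xi_4\le1$, and otherwise it solves

$$(1-u_0)\,[\xi_2+\xi_4(2+u_0)]=1.\tag{14}$$

Lemma 1 now gives the three regions.

- If $\xi_2+2\xi_4\le1$, then $\xi(1)<1/2$ and the phase is IW.
- If $\xi_2+2\xi_4>1$, put $s=1+\sqrt{u_0}$. The phase is PLW if and only if

$$\frac{\xi_2s^2}{2}q^2+\frac{3\xi_4s^4}{16}q^4+q+\log(1-q)\le0\qquad\text{for all }q\in[0,1).\tag{15}$$

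- In all remaining cases every maximizer is of RL type.

Because $\xi(1)<1/2$ on the line $\xi_2+2\xi_4=1$, a PLW region always separates IW from RL. The maximizer is unique on both boundaries, so neither transition has latent heat.

Condition (15) can first fail at $q\to0$, on the line $\xi_2s^2=1$, or at some $q>0$. These are the continuous line and the static random first order line of Ref. [3]. Inside the RL phase, $\mu$ is the Parisi measure of the real 2+4 model [13] with mixture $\xi(sq)$, at the maximizing $s$.

### B. Higher orders of nonlinearity

**Sixth order: the IW–PLW transition is first order.** Let $w_3=w$ be the only nonzero coefficient. Then $p(u)-p(0)=w(9u+9u^2+u^3)$. The point $u=0$ is a global maximum of $\Phi_0$ up to

$$w_c=\inf_{0<u<1}\frac{-\log(1-u)}{9u+9u^2+u^3}.$$

The ratio equals $\frac19(1-u/2+\dots)$ for small $u$ and diverges at $u=1$. So $w_c<1/9$, and the infimum is attained at some $u_*>0$.

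For $w\le1/9$ and $s\le2$ we have $\xi(sq)\le\frac{20}9q^6$. Let $\ell=\sum_{n=2}^{14}1/n$, which exceeds $9/4$. The weighted arithmetic–geometric mean inequality gives

$$-\log(1-q)-q\ge\sum_{n=2}^{14}\frac{q^n}{n}\ge\ell\,q^{13/\ell}\ge\frac94q^6.$$

Thus (10) holds, and $2F=\max\Phi_0$ for all $w\le1/9$. At $w_c$ the order parameter $\rho$ jumps away from zero, and $\partial F/\partial w$ jumps as well.

**Eighth order: the PLW phase can disappear.** Let $w_1=1/2$ and $w_4=w>0$, with the other coefficients zero. Condition (10) at small $q$ requires $s\le\sqrt2$, and hence $u<1/5$. The derivative $\Phi_0'(u)$ has the sign of $w-W(u)$, where

$$W(u)=\frac{1+u}{2(1-u)(16+72u+48u^2+4u^3)}.$$

On $[0,1/5]$ we have $(\log W)'\le\frac{25}{12}-\frac{72}{33}<0$. Every critical point of $\Phi_0$ in $(0,1/5)$ is therefore a strict local minimum. By Lemma 1(iii), *there is no PLW phase for any $w>0$.*

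Let $I$ be the set of $w>0$ for which $u=0$ is a maximizer. It is relatively closed, by continuity. It contains $(0,1/138]$, where $p(u)-p(0)\le u/2+69wu\le u$. By Lemma 1(ii) it lies in $(0,1/32]$. It excludes $w=1/32=W(0)$, where $\Phi_0$ increases near zero. So $w_c=\max I<1/32$.

For $w\le1/32$ and $s\le\sqrt2$ we have $\xi(sq)\le q^2/2+\frac{35}{256}q^8$, and (10) holds. A maximizer with $0<\rho\le\sqrt2-1$ would then be a PLW, which is impossible. Consequently, at $w_c$ the system passes directly from IW to RL, and $\rho$ jumps by at least $\sqrt2-1$.

### C. The mode-locked phase

The relation $h=f'(m)$ in (11) is the unfolding equation of Ref. [3]. Theorem 1 makes it exact for every RSB pattern. When $f\ne0$, the exact SML region is the set of parameters at which the maximizers have $m>0$. Its measure $\mu$ is that of the real model in the field $h$.

By Theorem 2(b) and (c), the magnetization lies along the strong quadrature, and the transverse component has no overlap at any temperature. The transverse freezing familiar from vector spin glasses [14] is therefore absent.

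The case $f\le0$, which describes a negative mean coupling, has the same free energy as $f=0$. Indeed, at $f=0$ the orthogonal invariance of the disorder forces $m(a)\to0$, and Jensen's inequality gives the nontrivial bound.

## IV. Conclusions

We have reduced the complex spherical spin glass exactly to a real spherical spin glass and a paramagnetic transverse quadrature. The reduction holds for all nonlinear orders and in the presence of magnetization. For the 2+4 model it turns the replica ansatz and the static IW–PLW–RL boundaries into theorems. It also shows that the continuous onset of phase locking, and the PLW phase itself, depend on the order of the nonlinearity.

We have not proved that the maximizer is unique inside the RL and SML phases. Theorem 2(d) identifies one average of the longitudinal overlap, not its whole distribution. The dynamic transition and the complexity computed in Ref. [3] are not treated here, nor are complex couplings, dispersion and frequency matching.

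## Appendix A: Three Inequalities for the Covariance

Let $s>0$, $B\ge0$ and $\chi>0$ satisfy $B+\chi\le s$, and put $s'=s+B$. Define

$$\Gamma=\Gamma(s,B)=\frac{\xi(s')-g(s,B)+\xi(B)}{sB+B^2/2},\qquad\Gamma(s,0)=\frac{\xi'(s)}{s}.\tag{A1}$$

This function is continuous at $B=0$. Let $\xi_{\rm nl}$ be the part of $\xi$ with $k\ge2$.

**Lemma 2.** *For $0\le A'\le s'$,*

$$\xi(s')-\xi(A')-g(s,B)+g\big((A'-B)_+,B\big)\ge\Gamma\int_0^B\big[s'-\max(A',x)\big]dx.\tag{A2}$$

*Moreover,*

$$g(s,B+\chi)-g(s,B)-\eta(s',\chi)\le\Gamma B\chi-\frac{2\chi\,\xi_{\rm nl}(B)}{2s+B},\tag{A3}$$

$$\eta(s',\chi)\le\Gamma\chi^2/2.\tag{A4}$$

*The last inequality is strict for a nonlinear model.*

All three statements are linear in the $w_k$, so we take a single order $k$ with $w_k=1$. The first two are trivial at $B=0$. We use $c_ic_j\le c_{i+j}$, which follows from Vandermonde's identity and is strict for $i,j\ge1$.

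*Proof of (A2).* The polynomial $\Psi(A)=\xi(A+B)-g(A,B)$ has nonnegative coefficients, because $c_ic_j\le c_k$. Also $\Psi(0)=0$ and $\Psi'(0)=\xi'(B)\ge2\xi(B)/B$. Hence $\Psi(s)/(sB)\ge\xi(B)/(B^2/2)$, and

$$\Gamma=\frac{\Psi(s)+\xi(B)}{sB+B^2/2}\le\frac{\Psi(s)}{sB}.$$

If $A'=A+B\ge B$, the left side of (A2) is $\Psi(s)-\Psi(A)$. By convexity this is at least $(s-A)\Psi(s)/s\ge\Gamma B(s-A)$, which is the right side.

If $A'\le B$, the difference of the two sides is

$$\Psi(s)+\xi(B)-\xi(A')-\Gamma\big[sB+(B^2-A'^2)/2\big].$$

This is concave in $A'^2$. It vanishes at $A'=0$ and is nonnegative at $A'=B$. ∎

*Proof of (A3).* Write $(\partial_x-\partial_z)g(x,z)=(x-z)\kappa(x,z)$. Then

$$\kappa=\sum_{n=0}^{2k-2}\kappa_nx^{2k-2-n}z^n,\qquad\kappa_{2j}=2i(2j+1)c_ic_j,\qquad\kappa_{2j-1}=4ij\,c_ic_j,\qquad i=k-j.\tag{A5}$$

To check this, use $2(j+1)c_{j+1}=(2j+1)c_j$. It gives $\kappa_{2j}-\kappa_{2j-1}=2ic_ic_j$ and $\kappa_{2j-1}-\kappa_{2j-2}=-2jc_ic_j$, as required by (6).

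For $0\le y\le s-B$ put $D(y)=g(s',y)-g(s,B+y)$. The left side of (A3) is $D(0)-D(\chi)$. For $k=1$ we have $D(y)=B(s-y)$ and $\Gamma=1$, so equality holds.

Let $k\ge2$. For $0\le z\le x$ we claim that

$$\partial_x\kappa\ge\partial_z\kappa\ge\frac{2\kappa}{3x}.\tag{A6}$$

In the variables $x=Q+R$ and $z=Q-R$, the function $\kappa$ is $\partial g/\partial(R^2)$. By (3) it has nonnegative coefficients in $Q^2$ and $R^2$, which gives the first inequality.

For the second, note that $\kappa_1/\kappa_0=(2k-2)/(2k-1)\ge2/3$ and $\kappa_2=3\kappa_1/2$. For $0\le\zeta\le1$ it follows that

$$\kappa_1\ge\tfrac23\kappa_0,\qquad2\kappa_2\zeta\ge\tfrac23(\kappa_1\zeta+\kappa_2\zeta^2),\qquad n\kappa_n\zeta^{n-1}\ge\kappa_n\zeta^n\quad(n\ge3).$$

Adding these at $\zeta=z/x$ proves (A6).

Now set $v=(s+B+y)/2$ and $r_0=(s-B-y)/2\ge0$. The derivative of $g(v+r,v-r)$ with respect to $r^2$ is $\kappa$. Integrating from $r_0$ to $r_0+B$ gives

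$$D(y)=B(s-y)\,\bar\kappa(y),\qquad\bar\kappa(y)=\int_0^1\kappa(v+r_\theta,v-r_\theta)\,d\theta,$$

where $r_\theta^2=(1-\theta)r_0^2+\theta(r_0+B)^2$. We have $dv/dy=1/2$. By Jensen's inequality $0\le dr_\theta/dr_0\le1$, so $dr_\theta/dy\ge-1/2$. Using (A6) and $v+r_\theta\le s'$,

$$\frac{d\kappa}{dy}\ge\tfrac12(\partial_x+\partial_z)\kappa-\tfrac12(\partial_x-\partial_z)\kappa=\partial_z\kappa\ge\frac{2\kappa}{3s'}.$$

Put $L=2s+B$. Since $B\le s$, we have $L\ge3s'/2$, and so $\bar\kappa(\chi)\ge\bar\kappa(0)(1+\chi/L)$. Therefore

$$\frac{D(\chi)}{D(0)}\ge\Big(1-\frac\chi s\Big)\Big(1+\frac\chi L\Big)=1-\frac{2\chi}L+\frac{\chi(s-B-\chi)}{sL}\ge1-\frac{2\chi}{L}.$$

Thus $D(0)-D(\chi)\le2\chi D(0)/L=\Gamma B\chi-2\chi\xi(B)/L$. ∎

*Proof of (A4).* By homogeneity take $s'=1$. Then $B=1-s$ and $\chi\le2s-1\le s^2$. From (6),

$$\frac{\eta(1,\chi)}{\chi^2}\le c_k\sum_{i=0}^{k-1}\chi^{2i}\le c_k\Big[1+\sum_{i=1}^{k-1}s^{2i+1}\Big],$$

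and the first inequality is strict for $k\ge2$. If $B=0$, the right side is $kc_k=\Gamma/2$.

If $B>0$, use $g(s,B)-\xi(B)\le c_ks^{2k}+c_kB^2\sum_{i=1}^{k-1}s^{2i}$ and $B^2/(1-s^2)\le1-s$. These give

$$\frac\Gamma2=\frac{c_k-g(s,B)+\xi(B)}{1-s^2}\ge c_k\Big[\sum_{i=0}^{k-1}s^{2i}-(1-s)\sum_{i=1}^{k-1}s^{2i}\Big]=c_k\Big[1+\sum_{i=1}^{k-1}s^{2i+1}\Big].\qquad∎$$

## Appendix B: Upper Bound

Two standard facts are used from here on.

- If a Gaussian Hamiltonian has variance at most $V$, the logarithm of its partition function deviates from its mean by $x$ with probability at most $2e^{-x^2/2V}$.
- A Gaussian tensor of fixed order has injective norm $O(\sqrt N)$. So on balls of radius $O(\sqrt N)$, the gradient of $H$ is $O(\sqrt N)$ and its Hessian is $O(1)$, with Gaussian tails.

As in Refs. [10,12], we first fix the self-overlap. Let $Z_N(s,h_\sigma,h_\tau)$ be the average of $\exp[H+Nh_\sigma m_\sigma+Nh_\tau m_\tau]$ over the frames (4) with given $s$. Put $h^2=h_\sigma^2+h_\tau^2$.

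**Reduction to two species.** Let $H'$ be an independent Gaussian polynomial with covariance $Ng(M_{11},M_{22})$. On frames, $H$ and $H'$ have the same variance. Convexity and sign invariance give $g(M)\ge g(M_{11},M_{22})$.

Along the interpolation $\sqrt\theta H+\sqrt{1-\theta}H'$, Gaussian integration by parts gives

$$\frac{d}{d\theta}\mathbb E\log Z=-\frac N2\,\mathbb E\big\langle g(M)-g(M_{11},M_{22})\big\rangle\le0.$$

So we may replace $H$ by $H'$. We may also replace frames by two independent spheres, at a cost $o(N)$. Indeed, orthogonalizing an independent pair produces a uniform frame, independent of the angle of the pair. With probability tending to one, this moves $\tau$ by $o(\sqrt N)$.

We now use the formula of Bates and Sohn [8, Corollary 2.3], rescaled to our radii. It applies to a polynomial covariance with nonnegative coefficients that is convex on the positive quadrant. It states that $2N^{-1}\mathbb E\log Z+\log(st)$ converges to the infimum of

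$$g(s,t)-\int g\,d\nu+h_\sigma^2\varphi_{\nu_1}(0)+h_\tau^2\varphi_{\nu_2}(0)+S_s(\nu_1)+S_t(\nu_2).$$

The infimum is over compactly supported probability measures $\nu$ on $[0,s)\times[0,t)$ carried by a nondecreasing curve. Their marginals are $\nu_1$ and $\nu_2$, and $\varphi_{\nu_2}$ is defined with $t$ in place of $s$.

Take $\nu=\mu\otimes\delta_B$ and put $\chi=t-B$. We obtain

$$\limsup_N\frac2N\mathbb E\log Z_N(s,h_\sigma,h_\tau)+\log(st)\le P(\mu,B),\tag{B1}$$

$$P(\mu,B)=g(s,t)-\int g(A,B)\,d\mu(A)+h_\sigma^2\varphi_\mu(0)+S_s(\mu)+h_\tau^2\chi+\frac B\chi+\log\chi.$$

**Transfer of the frozen power.** If $h_\tau=0$ and $t^2\Gamma(s,0)\le1$, choose $B=0$. Otherwise choose $B\in(0,t)$ such that

$$\chi^{-2}=\Gamma(s,B)+h_\tau^2/B.\tag{B2}$$

A solution exists by continuity, since $\chi^2(\Gamma+h_\tau^2/B)$ exceeds 1 near $B=0$ and vanishes at $B=t$. In both cases $\Gamma\chi^2\le1$. As $s'+\chi=2$, inequality (A4) shows that $s'=s+B$ is admissible.

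We claim that

$$\inf_\mu P(\mu,B)\le\mathcal C(s',h)+\eta(s',\chi)+\log\chi-\tfrac12\chi\,\xi_{\rm nl}(B).\tag{B3}$$

For $B=0$ this is an identity. For $B>0$, let $\mu'$ minimize (9) at $(s',h)$, and let $\varphi$ be its function (8). Let $\mu$ be the image of $\mu'$ under $A'\mapsto(A'-B)_+$. Then

$$\varphi_\mu(x)=\varphi(x+B),\qquad S_{s'}(\mu')-S_s(\mu)=\int_0^B\frac{dx}{\varphi}.$$

The difference $\mathcal C(s',h)+\eta(s',\chi)+\log\chi-P(\mu,B)$ is the sum of the following four terms.

1. The $\mu'$-average of the left side of (A2). It is at least $\Gamma\int_0^B\varphi\,dx$.
2. Minus the left side of (A3). Since $2s+B\le4$, it is at least $-\Gamma B\chi+\frac12\chi\xi_{\rm nl}(B)$.
3. The field term $h^2\varphi(0)-h_\sigma^2\varphi(B)-h_\tau^2\chi$. Since $\varphi$ is nonincreasing, it is at least $(h_\tau^2/B)\int_0^B(\varphi-\chi)\,dx$.
4. The entropy term $\int_0^B(1/\varphi-1/\chi)\,dx$.

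By (B2), their sum is at least

$$\int_0^B\Big(\frac{\varphi}{\chi^2}+\frac1\varphi-\frac2\chi\Big)dx+\tfrac12\chi\,\xi_{\rm nl}(B).$$

The integrand equals $(\varphi-\chi)^2/(\varphi\chi^2)\ge0$. This proves (B3).

**Sum over cells.** The magnetization is handled by a tangent field, as in Refs. [3,15]. Fix a point $(s,m_\sigma,m_\tau)$ with $t>0$, and let $m^2=m_\sigma^2+m_\tau^2$. Take $(h_\sigma,h_\tau)=f'(m)(m_\sigma,m_\tau)/m$, or zero if $m=0$.

On a small cell around this point, $f$ is uniformly close to its tangent plane. The gradient bound lets us rescale all configurations in the cell to the same $s$. Let $Z_{\rm cell}$ be the contribution of the cell to $Z_N$. The density of $\rho$, together with (B1) and (B3), gives

$$\limsup_N\frac2N\mathbb E\log Z_{\rm cell}\le\Phi(s',m)-\tfrac12\chi\,\xi_{\rm nl}(B)+\epsilon,\tag{B4}$$

where $\epsilon\to0$ as the cell shrinks. Since $s'$ is admissible, $\Phi(s',m)\le2F$.

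The region $t\le t_0$ contributes at most $e^{CN}t_0^{N/2}$, which is negligible for small $t_0$. The rest is covered by finitely many cells. Gaussian concentration then gives $\limsup F_N\le F$.

## Appendix C: Lower Bound

Fix an admissible $s$ and write $\eta=\eta(s,t)$. For given $\sigma$, let

$$X(\tau)=H(\sigma,\tau)-H(\sigma,0),\qquad Y(\sigma)=\int e^{X(\tau)}d\tau.$$

The integral is the uniform average over $\tau\perp\sigma$ with $|\tau|^2=Nt$. We show that, with probability tending to one,

$$\inf_\sigma\log Y(\sigma)\ge N\eta/2-o(N).\tag{C1}$$

The method is Subag's uniform concentration with many orthogonal replicas [16]. Huang and Sellke used it for lower bounds on the free energy [17].

For fixed $\sigma$, the covariance of $X$ is $N\eta(s,tq)\le Nq^2/2$, where $q=\tau\cdot\tau'/(Nt)$. Hence $\mathbb EY=e^{N\eta/2}$. The density of $q$ is at most $C\sqrt N(1-q^2)^{(N-4)/2}$, and $q^2+\log(1-q^2)\le-q^4/2$. Two estimates follow:

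- $\mathbb EY^2\le C\sqrt N\,(\mathbb EY)^2$.
- The part $Y_{\rm bad}$ of the double integral $Y^2$ with $|q|>\varepsilon$ has mean at most $C\sqrt N e^{-N\varepsilon^4/4}(\mathbb EY)^2$.

Fix $n$ and take $\varepsilon=n^{-1/2}$. Let $Y_n$ be the part of the $n$-fold integral $Y^n$ in which all mutual overlaps satisfy $|q|\le\varepsilon$. Then

$$Y^n\ge Y_n\ge Y^n-n^2Y^{n-2}Y_{\rm bad}.$$

By the Paley–Zygmund and Markov inequalities, $Y_n\ge\frac12(\mathbb EY/2)^n$ with probability at least $c/\sqrt N$.

On the domain of $Y_n$, the variance of $\sum_lX(\tau^l)$ is at most $N(n+n^2\varepsilon^2)/2=nN$. Concentration therefore forces $\mathbb E\log Y_n\ge nN\eta/2-o(N)$. For each $r\in(0,1)$ and large $N$, it also gives

$$\mathbb P\big[\log Y(\sigma)<N(\eta/2-2r)\big]\le2e^{-nNr^2/2}.$$

The sphere of $\sigma$ has an $r\sqrt N$-net with at most $(4/r)^N$ points. Choose $n$ with $nr^2/2>\log(4/r)$. The bound then holds on the whole net with probability tending to one.

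The planar rotation taking $\sigma$ to a nearby net point moves each $\tau$ by at most $r\sqrt N$. It therefore changes $\log Y$ by $O(rN)$. Letting $r\to0$ proves (C1).

The field $H(\sigma,0)$ has covariance $N\xi(\sigma\cdot\sigma'/N)$. Combining (C1) with Talagrand's formula gives

$$\liminf_N\frac2N\mathbb E\log Z_N(s,h,0)+\log(st)\ge\mathcal C(s,h)+\eta(s,t)+\log t.\tag{C2}$$

Finally, convexity gives $f(|m(a)|)\ge f(m)+f'(m)(m_\sigma-m)$ for every $m\ge0$. Restricting $\rho$ to a small interval around $s-1$ yields $\liminf2F_N\ge\Phi(s,m)$. Together with Appendix B, this proves Theorem 1. ∎

## Appendix D: Proof of Theorem 2

**(a)** Suppose a maximizer has $t^2\xi'(s)>s$. For $h_\sigma=f'(m)$ and $h_\tau=0$, the choice in Appendix B has $B>0$, and so $\xi_{\rm nl}(B)>0$. Equations (C2), (B1) and (B3) then give $\Phi(s,m)<\Phi(s',m)$, a contradiction. Hence $t^2\Gamma(s,0)\le1$, and the strict form of (A4) gives $\eta<1/2$.

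**(b)** Apart from $\epsilon$, the right side of (B4) equals $2F$ only if $B=0$ and $(s,m)$ is a maximizer. The condition $B=0$ requires $h_\tau=0$. Every other point has a neighborhood of exponentially small Gibbs weight, and compactness gives concentration on the maximizers.

If $f\ne0$, then $h_\tau=0$ means $m_\tau=0$. If $f=0$, orthogonal invariance gives $m(a)\to0$.

**(c)** For $\lambda\in[1/2,1]$, replace $H$ by

$$H(\sigma,\lambda\tau)+\frac N2\big[g(s,t)-g(s,\lambda^2t)\big],$$

where $s$ and $t$ are those of the configuration. Call the resulting free energy $F_N(\lambda)$, and let $\Lambda_\lambda=\mathrm{diag}(1,\lambda)$. In Gaussian integration by parts, the added term cancels the one-replica contribution. Hence

$$-F_N'(1)=\mathbb E\big\langle\partial_\lambda g(\Lambda_\lambda M)\big|_{\lambda=1}\big\rangle\ge\mathbb E\big\langle g(M)-g(\Lambda_0M)\big\rangle\ge0.\tag{D1}$$

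The inequalities hold because $\lambda\mapsto g(\Lambda_\lambda M)$ is even and convex.

Repeat Appendix B with the same $B$ and $\mu$. The two-species covariance is now $g(M_{11},\lambda^2M_{22})$. Including the added term, $P$ changes by

$$\int\big[g(A,B)-g(A,\lambda^2B)\big]d\mu\le C(1-\lambda)B^2.$$

By (B2), $\chi\ge c\sqrt B$ whenever $B>0$. So the gap in (B4) is at least $cB^{2K+1/2}$, and

$$\limsup_N2F_N(\lambda)\le2F+\sup_{0\le B\le1}\big[C(1-\lambda)B^2-cB^{2K+1/2}\big]=2F+o(1-\lambda).$$

The Hessian bound gives $F_N''(\lambda)\ge-C$. Therefore

$$-F_N'(1)\le\frac{F_N(\lambda)-F_N(1)}{1-\lambda}+C(1-\lambda).$$

Letting $N\to\infty$ and then $\lambda\to1$ shows that the averages in (D1) tend to zero.

If $g(M)=g(\Lambda_0M)$, the even convex polynomial $g(\Lambda_\lambda M)$ is constant in $\lambda$. Since $g\to\infty$ as $M\to\infty$, the second row of $M$ must then vanish. The overlaps range over a compact set, so $M_{21}$ and $M_{22}$ tend to zero in mean square. Exchanging the replicas gives the same for $M_{12}$.

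**(d)** Multiply $H$ by $\gamma$. Then $F_N$ is convex in $\gamma$, with derivative $\mathbb E\langle g(s,t)-g(M)\rangle$ at $\gamma=1$. By (a), the constraint in (12) is inactive near the maximizers. The envelope theorem makes $F$ differentiable at $\gamma=1$, with derivative $g(s,t)-\int\xi\,d\mu$. Derivatives of convex functions converge at such points, and (b) and (c) give the claim. ∎

## Appendix E: Couplings with Repeated Indices

Write $H=H_{\rm off}+H_{\rm rep}$, where $H_{\rm rep}$ collects the terms with a repeated index. The two parts are independent. By Jensen's inequality, removing $H_{\rm rep}$ cannot increase $F_N$.

For the converse, let $\mathcal D=\{\max_j|a_j|\le N^{1/4}\}$. The law of the full model is invariant under real orthogonal maps that fix $(1,\dots,1)$. Hence the mean Gibbs weight of $\mathcal D$ tends to one, and restricting to $\mathcal D$ does not change the limit $F$.

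On $\mathcal D$, the variance of $H_{\rm rep}$ is at most $CN^{-1}\sum_j|a_j|^4\le C\sqrt N$. Jensen's inequality, applied to the average over $H_{\rm rep}$, shows that its removal lowers the restricted $\mathbb E\log Z$ by $O(\sqrt N)$ at most.

In the ordered part of the Hamiltonian, the terms with repeated indices are $O(1)$ uniformly on the sphere. Theorem 1 therefore holds for the 2+4 model exactly as defined in Ref. [3].
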